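\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amsfonts,slashed}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cT}{{\cal T}}
\newcommand{\vB}{\vec{\cal B}}
\newcommand{\vJ}{\vec{\cal J}}

\begin{document}

\title{On the two-loop corrections to the higher-derivative Lorentz-breaking terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate at two loops the three-derivative CPT-odd terms induced for the photon in spinor QED with a constant axial vector $b_\mu$, through the third order in this vector. In terms of on-shell parameters, the one-loop Myers-Pospelov term is multiplied by $1+\frac{371}{72}\frac{\alpha}{\pi}$, and the higher-derivative Carroll-Field-Jackiw term accompanying it by $1+\frac{199}{36}\frac{\alpha}{\pi}$. These corrections are finite and unambiguous. We also obtain the resulting vacuum birefringence to order $\alpha^2$.
\end{abstract}

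\maketitle

A violation of the Lorentz symmetry is one of the few traces which a more fundamental theory, such as string theory \cite{KS}, could leave at low energies. It is described by adding constant background tensors to the standard model \cite{CK}. A background introduced for one field is then passed to the other fields by quantum corrections. The best studied example is a constant axial vector $b_\mu$ coupled to the electron. It induces the Carroll-Field-Jackiw (CFJ) term \cite{CFJ}, with a finite but regularization-dependent coefficient \cite{JK}, and, at the second order, the CPT-even aether term \cite{AACGS}.

Among the terms with more derivatives, the Myers-Pospelov term \cite{MP} is of special interest, since it rotates the polarization of light by an angle growing with the square of the energy. A three-derivative term was first generated from a third-rank tensor in \cite{Mariz}. Mariz, Nascimento and Petrov \cite{MNP} then showed that $b_\mu$ alone generates, at the third order, the Myers-Pospelov term and a higher-derivative CFJ term, and they found both coefficients. Later work treated finite temperature \cite{temp} and higher-derivative fermions \cite{MNPR}, see the review \cite{review}. All these are one-loop results. Beyond one loop, it is known that the ordinary CFJ term receives no corrections \cite{noCFJ}, and two-loop calculations have been done in Lorentz-breaking scalar QED \cite{scalar}. To our knowledge, the coefficients of \cite{MNP} have not been obtained beyond the leading order.

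In this paper, we find both coefficients at two loops. We also get the aether term and the three-derivative term linear in $b_\mu$. The latter is a by-product rather than a main result: it is a limit of the massive vector-vector-axial correlator, whose two-loop expansion was studied in another kinematics in \cite{Melnikov}. We work with exact fermion propagators in an external field, as in the two-loop calculation of Ritus \cite{Ritus}, and reduce everything to a single integral.

Our model is
\begin{equation}
{\cal L}=\bar\psi\left(i\slashed{\partial}-e\slashed{\cal A}-m_0-\gamma_5\slashed{b}_0\right)\psi-\frac14{\cal F}_{\mu\nu}{\cal F}^{\mu\nu}.
\end{equation}
This is the model of \cite{MNP} without the nonminimal coupling, which would make it nonrenormalizable once the photon propagates in loops. We fix the ambiguity of the ordinary CFJ term by requiring its total coefficient to vanish.

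By parity, the part of the photon self-energy odd in $b_\mu$ is proportional to $\epsilon^{\mu\nu\lambda\rho}b_\lambda k_\rho$. With three derivatives and at most three powers of $b_\mu$, it can be written as
\begin{equation}\label{Pi}
\Pi^{\mu\nu}=-\frac1{\pi^2}\left[\frac{k^2}{12m^2}Z_1+\frac{4(b\cdot k)^2}{45m^4}Z_{MP}-\frac{b^2k^2}{9m^4}Z_3\right]\epsilon^{\mu\nu\lambda\rho}b_\lambda k_\rho .
\end{equation}
The normalization is that of Eqs.~(11) and (19) of \cite{MNP}, where all the $Z$'s equal one. The second term is the Myers-Pospelov term, and the other two are higher-derivative CFJ terms. The $Z$'s do not depend on $b$ or $k$. Hence we can find $Z_{MP}$ at $b^2=k^2=0$, and $Z_1,Z_3$ at $b\cdot k=0$.

We pass to Euclidean space, absorb $e$ into the external field, and set $m=1$ and $h=e^2/16\pi^2=\alpha/4\pi$. The fermion propagator is $S={\cal D}^{-1}$, with ${\cal D}=i\gamma\cdot(\pi-b\gamma_5)+1$ and $\pi=p-{\cal A}$. Effective actions will be given per unit volume and in units of $1/16\pi^2$.

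The only irreducible two-loop graph is the fermion loop crossed by one photon, since $\langle\bar\psi\gamma_\mu\psi\rangle=0$ in the vacuum by charge conjugation. In the Feynman gauge it gives
\begin{equation}\label{G2}
\Gamma_2=-\frac h2\,\tr(\gamma_\mu S\circ\gamma_\mu S),\qquad
X\circ Y=(16\pi^2)^2\int_0^\infty dr\,r^\delta\,\langle X(x_1,x_2)Y(x_2,x_1)\rangle .
\end{equation}
Here $x=x_1-x_2$, $r=x^2/4$, and the average is over the direction of $x$ and over the midpoint. The factor $r^\delta$ is an analytic regularization \cite{anreg} of the photon propagator. It preserves gauge invariance and keeps $\gamma_5$ four-dimensional. The terms in (\ref{Pi}) are superficially convergent, and so is the fermion loop in them. Thus only the subdivergences of the electron line and vertices remain, as poles at $\delta=0$.

The Fourier transform of $16\pi^2(n-1)!/(p^2+1)^n$ is $\phi_n(r)=\int_0^\infty dT\,T^{n-3}e^{-T-r/T}$, and $\partial_r\phi_n=-\phi_{n-1}$. Integrating first over $r$, we obtain our basic integral,
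\begin{equation}\label{master}
\begin{split}
[c;n,n']&\equiv\int_0^\infty dr\,r^{c+\delta}\phi_n\phi_{n'}\\
&=\frac{\Gamma(c+1+\delta)\Gamma(n+c-1+\delta)\Gamma(n'+c-1+\delta)\Gamma(n+n'+c-3+\delta)}{\Gamma(n+n'+2c-2+2\delta)} .
\end{split}
\end{equation}
For integer arguments it is a rational function of $\delta$ times $N=\Gamma(1+\delta)^4/\Gamma(1+2\delta)$.

We define $m$ as the pole mass at $b=0$, and $b_\mu$ by the spin splitting of the electron pole at the first order in $b_\mu$. At $b=0$ the electron self-energy is
\begin{equation}
\Sigma(p)=h\frac{\Gamma(\delta)}{\Gamma(1-\delta)}\int_0^1dt\,t^\delta\,(4+2it\slashed p)\left[(1-t)(1+tp^2)\right]^{-\delta}.
\end{equation}
Setting $i\slashed p=-1$ gives $m_0=m[1-hN(3/\delta+3/2)]$ up to $O(\delta)$. The part of the self-energy linear in $b_\mu$, together with the residue of the pole, multiplies the splitting by $1-4h\int_0^1dt\,(1-t)^2/(1+tp^2)$. On shell this is $1-\alpha/2\pi$, the known axial charge (see, e.g., \cite{axial}). Therefore $b_0=b(1+2h)$, and a one-loop term of the form $b_0^q/m_0^{2l}$ equals $b^q/m^{2l}$ times
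\begin{equation}\label{ct}
1+hN\left[l\left(\frac6\delta+3\right)+2q\right].
\end{equation}

We begin with the Myers-Pospelov term, using the two-component form of the Dirac equation \cite{FGM}. Let $p$ stand for the matrix $p_\mu\sigma_\mu$, $\sigma_\mu=(i\vec\sigma,1)$, and let a bar over a matrix denote its adjugate. With $P=\pi+b$ and $Q=\pi-b$,
\begin{equation}
{\cal D}=\begin{pmatrix}1&iQ\\ i\bar P&1\end{pmatrix},\qquad
S=\begin{pmatrix}\tilde G&-iU\\ -iV&G\end{pmatrix},
\end{equation}
where $G=(\bar PQ+1)^{-1}$, $\tilde G=(Q\bar P+1)^{-1}$, $U=QG$ and $V=G\bar P$. We use $\sigma_\mu X\bar\sigma_\mu=2\,\tr X$ and $\sigma_\mu X\sigma_\mu=-2\bar X$. Charge conjugation makes the contributions of $U$ and $V$ equal, so
\begin{equation}
\Gamma_2=-2h\left[\cT\circ\tilde\cT+\tr\bar U\circ U\right],\qquad \cT=\tr G,\quad \tilde\cT=\tr\tilde G .
\end{equation}

For light-like $b$ and a circularly polarized wave with $k^2=0$, we choose
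\begin{equation}
p=\begin{pmatrix}u&z\\-\bar z&v\end{pmatrix},\quad
b=\begin{pmatrix}\beta&0\\0&0\end{pmatrix},\quad
k=\begin{pmatrix}0&0\\0&\kappa\end{pmatrix},\quad
{\cal A}=\begin{pmatrix}0&a\\-\bar a&0\end{pmatrix},
\end{equation}
with $a=e^{ik\cdot x}$ and $\bar a=e^{-ik\cdot x}$. We need the terms of order $a\bar a$. They depend only on $s=2\beta\kappa=4b\cdot k$, and the opposite helicity corresponds to $s\to-s$. Put $Z=z-a$, $\bar Z=\bar z-\bar a$ and $g_\pm^{-1}=v(u\pm\beta)+Z\bar Z+1$. Since $[v,a]=\kappa a$ and $[v,\bar a]=-\kappa\bar a$,
\begin{equation}\label{K}
G^{-1}=\begin{pmatrix}g_-^{-1}&-\kappa a\\-2\beta\bar Z&g_+^{-1}\end{pmatrix},\qquad
\tilde G^{-1}=\begin{pmatrix}g_-^{-1}&2\beta Z\\ \kappa\bar a&g_+^{-1}\end{pmatrix}.
\end{equation}
Let the subscript $P$ mark the operators with $Q$ replaced by $P$. From $U^{-1}=\bar P+Q^{-1}$ and $\bar PU=1-G$ we have
\begin{equation}\label{W}
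U=U_P-2\beta W,\qquad \beta W=\tilde G\,b\,G_P=\tilde G_P\,b\,G,\qquad 2\beta\bar PW=G-G_P .
\end{equation}
The kernel of $U_P$ depends on $b$ only through a phase, which cancels in $\tr\bar U_P\circ U_P$. So the $b$-dependent part of the action is $\Gamma_2=-2h\Omega$, with
\begin{equation}\label{Om}
\Omega=\cT\circ\tilde\cT-4\beta\,\tr\bar U_P\circ W+4\beta^2\,\tr\bar W\circ W .
\end{equation}
Inverting (\ref{K}) to the required order, we find
\begin{gather}
\cT=g_++g_-+s(g_-ag_+\bar Zg_-+g_+\bar Zg_-ag_+),\nonumber\\
\tilde\cT=g_++g_-+s(g_-Zg_+\bar ag_-+g_+\bar ag_-Zg_+),\nonumber\\
U_P=\begin{pmatrix}(u+\beta)g_+&g_+Z\\-\bar Zg_+&vg_+-\kappa\bar Zg_+ag_+\end{pmatrix},\\
W=\begin{pmatrix}g_+g_-+sg_+g_-ag_+\bar Zg_-&\kappa g_+g_-ag_+\\-\kappa g_+\bar ag_-g_+&-\kappa^2g_+\bar ag_+g_-ag_+\end{pmatrix}.\nonumber
\end{gather}

In momentum space, set $\ell=p+b$, $\rho=z\bar z=\ell_\perp^2$ and $y=2\beta v=4b\cdot\ell$. Denote by $A,B,C,D,E,F$ the scalar propagators $1/(q^2+1)$ with
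\[
q=\ell-2b,\quad \ell,\quad \ell-2b+k,\quad \ell+k,\quad \ell-2b-k,\quad \ell-k,
\]
respectively, and put $H=ABC+BCD$. The superscripts $(0)$, $(a)$, $(\bar a)$, $(2)$ will indicate the order in the wave, the first-order elements being taken between $p$ and $p+k$. For $g_+$ the four elements are $B$, $\bar zBD$, $zBD$ and $g_+^{(2)}=-B^2+\rho B^2(D+F)$. For $g_-$ one replaces $B,D,F$ by $A,C,E$. Using $sABCD=H-ACD-ABD$, we get
\begin{gather}
\cT^{(a)}/\bar z=\tilde\cT^{(\bar a)}/z=AC+BD+sH,\qquad \cT^{(\bar a)}/z=\tilde\cT^{(a)}/\bar z=AC+BD,\nonumber\\
\cT^{(2)}=\tilde\cT^{(2)}=g_+^{(2)}+g_-^{(2)}+s(R_A+R_B),\nonumber\\
R_A=A^2[-F+\rho(EF+BF+BC)],\qquad R_B=B^2[-C+\rho(CD+AC+AF)],\nonumber\\
W^{(0)}_{11}=AB,\qquad W^{(a)}_{11}/\bar z=W^{(\bar a)}_{11}/z=H,\\
W^{(a)}_{12}=-W^{(\bar a)}_{21}=\kappa BCD,\qquad W^{(2)}_{22}=-\kappa^2B^2CD,\nonumber\\
U^{(a)}_{P12}=-U^{(\bar a)}_{P21}=\rho BD-D,\qquad U^{(a)}_{P22}/\bar z=U^{(\bar a)}_{P22}/z=vBD,\nonumber\\
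U^{(2)}_{P22}=vg_+^{(2)}+\kappa[BD-\rho B^2(D+F)].\nonumber
\end{gather}
In $\tr\bar U_P\circ W$, the matrix $W^{(2)}$ meets the free line $U_P^{(0)}=\ell B$, whose convolution with the photon propagator is parallel to $\ell$. Hence we need only one trace of it, which follows from the last identity in (\ref{W}):
\begin{equation}
\Xi\equiv2\beta\,\tr\bar\ell W^{(2)}=\cT^{(2)}-2g_+^{(2)}+s(ABF+BCD).
\end{equation}
We now substitute these elements into (\ref{Om}), use the reflections $p\to-p$ and $p\to-p-k$, and drop terms independent of $s$. The result is $\Omega=\Omega_1+\dots+\Omega_6$, where
\begin{align}
\Omega_1&=4\,\cT^{(2)}\circ B-2\,(\Xi\,\ell_\mu/\ell^2)\circ\ell_\mu B, &
\Omega_2&=4\,\ell_\perp AC\circ\ell_\perp BD,\nonumber\\
\Omega_3&=4\,\ell_\perp H\circ\ell_\perp(s-y)BD, &
\Omega_4&=-4s\,BCD\circ(\rho BD-D),\nonumber
\end{align}
\vspace{-8mm}
\begin{align}\label{six}
\Omega_5&=-2\,AB\circ\left[(y-s)\rho B^2(D+F)+sBD\right],\nonumber\\
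\Omega_6&=s^2\left[\ell_\perp H\circ\ell_\perp H+2\,BCD\circ BCD-2\,B^2CD\circ AB\right].
\end{align}
This representation is exact in the light-like vector $b_\mu$.

For $\Omega_1$, only the average over the direction of $\ell$ is needed. With $w=2k\cdot\ell$, the inverse propagators $A,C,D,E,F$ differ from $1/B$ by $-y$, $w-y-s$, $w$, $s-y-w$, $-w$, respectively. Moreover, $\rho=\ell^2-yw/s$ and $\langle y^iw^j\rangle=\delta_{ij}(s\ell^2)^j/(j+1)$. Writing $t=\ell^2B=1-B$, we find, to the order required,
\begin{align}
\langle g_-^{(2)}-g_+^{(2)}\rangle&=s^2B^4\left(t-\tfrac{10}3t^2+\tfrac52t^3\right),\nonumber\\
\langle R_A\rangle&=B^3\left[-1+\tfrac32t+sB\left(-t+\tfrac56t^2\right)+s^2B^2\left(t-5t^2+\tfrac{49}{12}t^3\right)\right],\nonumber\\
\langle R_B\rangle&=B^3\left[-1+\tfrac32t+sB\left(-1+2t-\tfrac56t^2\right)+s^2B^2\left(-1+4t-\tfrac{14}3t^2+\tfrac74t^3\right)\right],\nonumber\\
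\langle ABF+BCD\rangle&=B^3\left[2+sB(1-t)+s^2B^2\left(1-4t+\tfrac{11}3t^2\right)\right].
\end{align}
The $s$-dependent parts are therefore
\begin{align}\label{avg}
\langle\cT^{(2)}\rangle&=sB^3(1-3B)+\tfrac16s^2B^4(1-17B+25B^2-15B^3)\nonumber\\
&\quad+\tfrac16s^3B^5(1-19B+47B^2-35B^3),\\
\langle\Xi\rangle/\ell^2&=3sB^4+\tfrac16s^2B^5(1-10B+15B^2)+\tfrac16s^3B^6(5-34B+35B^2).\nonumber
\end{align}
The remaining integrals are $B^n\circ B=[0;n,1]/(n-1)!$ and $\ell_\mu B^n\circ\ell_\mu B=[1;n-1,0]/(n-1)!$.

Equation (\ref{avg}) also yields the one-loop action, since $\partial\Gamma_1/\partial m^2=-\int\ell^2d\ell^2\langle\cT^{(2)}\rangle$. Apart from the CFJ term,
\begin{equation}\label{G1}
\Gamma_1=-\frac{s^2}{12}-\frac{s^3}{90}+\dots .
\end{equation}
The self-energy of the wave is $2h\Gamma$. The cubic term thus has the magnitude $4e^2(b\cdot k)^3/45\pi^2$, as in \cite{MNP}, and the quadratic one is the aether term.

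In $\Omega_2,\dots,\Omega_6$ we introduce Feynman parameters $t_A,t_B,\dots$ on each fermion line. A product of $\nu$ propagators becomes, in coordinate space, the parameter integral of
\[
e^{i(2\xi b-\eta k)\cdot x}\sum_i\frac{(s\theta)^i}{i!}\phi_{\nu+i},\qquad
\xi=t_A+t_C,\quad \eta=t_C+t_D-t_F,\quad \theta=t_Bt_C .
\]
The angular average is $\langle e^{iq\cdot x}\rangle=\sum_j(-rq^2)^j/[j!(j+1)!]$. For the product of two lines, $q^2=-s\zeta$ with $\zeta=(\xi-\xi')(\eta-\eta')$, where primes refer to the second line. Denoting the parameter integration by an overline, we have
\begin{equation}\label{rule}
X\circ X'=\sum_{i,i',j}\frac{s^{i+i'+j}}{i!\,i'!\,j!}\,\overline{\theta^i\theta'^{i'}\zeta^j\,M(j;\nu+i,\nu'+i')},\qquad
M(c;n,n')=\frac{[c;n,n']}{(c+1)!}.
\end{equation}
The numerators are derivatives with respect to $x$. They replace $M(c;n,n')$ as follows:
\begin{align}\label{num}
\ell_\perp\cdot\ell'_\perp:&\quad M(c+1;n-1,n'-1),\nonumber\\
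\rho':&\quad M(c;n,n'-1)-M(c+1;n,n'-2),\\
y':&\quad -s\eta'M(c;n,n')-s(\eta-\eta')M(c+1;n,n'-1).\nonumber
\end{align}

For $H$, the point $(\xi,\eta)$ covers the unit square uniformly and $\theta=\min(\xi,\eta)-\xi\eta$. The term $BCD$ is the half $\xi<\eta$. The moments needed in $\Omega_3$ and $\Omega_4$ are
\[
\begin{array}{l|cccccc}
(i,j)&(0,0)&(1,0)&(2,0)&(0,1)&(1,1)&(0,2)\\ \hline
H\circ BD:\ \overline{(1+\eta')\theta^i\zeta^j}&\frac32&\frac18&\frac1{60}&-\frac1{24}&-\frac1{720}&\frac1{12}\\
H\circ BD:\ \overline{(\eta-\eta')\theta^i\zeta^j}&0&0&0&\frac1{12}&\frac1{180}&0\\
BCD\circ BD:\ \overline{\theta^i\zeta^j}&\frac12&\frac1{24}&\frac1{180}&\frac1{24}&\frac1{360}&\frac1{60}
\end{array}
\]
and $\zeta=-\theta$ in $BCD\circ D$. For the three terms of $\Omega_6$, the triple $(\overline1,\overline\theta,\overline\zeta)$ equals $(1,\frac1{12},0)$, $(\frac14,\frac1{48},\frac1{72})$ and $(\frac16,\frac1{60},-\frac1{60})$. In $\Omega_2$ and $\Omega_5$ one has $\theta=0$. In $\Omega_2$, $\overline{\zeta^2}=\frac16$. In $\Omega_5$, $\xi$ is uniform on $[0,1]$, and $\eta'$ has the weight $1-|\eta'|$ on $[-1,1]$ for $B^2(D+F)$.

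Let us write $\Omega=\sum_n\omega_ns^n$. At the first order, $\Omega_1,\Omega_3,\Omega_4,\Omega_5$ give
\begin{equation}
\omega_1=\left(2[0;3,1]-2[0;4,1]-[1;3,0]\right)+3[1;2,1]+[1;3,0]-[1;2,1]=0
\end{equation}
for every $\delta$. So no two-loop CFJ term arises, in agreement with \cite{noCFJ}. The coefficients of $s^2$ are listed below, with their values at $\delta\to0$ in units of $N$:
\begin{align}
\Omega_1:\ &\tfrac19[0;4,1]-\tfrac{17}{36}[0;5,1]+\tfrac5{36}[0;6,1]-\tfrac1{72}[0;7,1]\nonumber\\
&-\tfrac1{72}[1;4,0]+\tfrac1{36}[1;5,0]-\tfrac1{144}[1;6,0]&&\to-\tfrac1{3\delta}+\tfrac{499}{4320},\nonumber\\
\Omega_2:\ &\tfrac1{72}[3;1,1]&&\to\tfrac1{360},\nonumber\\
\Omega_3:\ &\tfrac14[1;3,1]-\tfrac1{36}[2;2,1]+\tfrac1{72}[3;2,0]&&\to\tfrac{179}{2160},\\
\Omega_4:\ &\tfrac1{12}[1;4,0]-\tfrac16[1;3,1]+\tfrac1{36}[2;3,0]&&\to\tfrac1{12\delta}-\tfrac1{36},\nonumber\\
\Omega_5:\ &\tfrac16[1;2,2]+\tfrac1{18}[2;2,1]-\tfrac1{144}[3;2,0]&&\to\tfrac{151}{4320},\nonumber\\
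\Omega_6:\ &\tfrac12[1;2,2]+\tfrac12[0;3,3]-\tfrac13[0;4,2]&&\to\tfrac1{36}.\nonumber
\end{align}
At the order $s^3$, where $\Omega_2$ does not contribute, they are
\begin{align}
\Omega_1:\ &\tfrac1{36}[0;5,1]-\tfrac{19}{180}[0;6,1]+\tfrac{47}{1080}[0;7,1]-\tfrac1{216}[0;8,1]\nonumber\\
&-\tfrac1{72}[1;5,0]+\tfrac{17}{1080}[1;6,0]-\tfrac1{432}[1;7,0]&&\to-\tfrac7{90\delta}+\tfrac{31}{1080},\nonumber\\
\Omega_3:\ &\tfrac1{60}[1;4,1]-\tfrac1{1080}[2;3,1]+\tfrac1{144}[3;2,1]+\tfrac1{1080}[3;3,0]&&\to\tfrac{107}{10800},\nonumber\\
\Omega_4:\ &\tfrac1{180}[1;5,0]-\tfrac1{60}[1;4,1]+\tfrac1{540}[2;4,0]\\
&-\tfrac1{270}[2;3,1]+\tfrac1{720}[3;3,0]&&\to\tfrac1{90\delta}-\tfrac{13}{5400},\nonumber\\
\Omega_5:\ &-\tfrac1{108}[2;2,2]-\tfrac1{432}[3;2,1]&&\to-\tfrac{11}{6480},\nonumber\\
\Omega_6:\ &\tfrac1{12}[1;3,2]+\tfrac1{12}[0;4,3]+\tfrac1{72}[1;3,3]\nonumber\\
&-\tfrac1{30}[0;5,2]+\tfrac1{60}[1;4,2]&&\to\tfrac1{75}.\nonumber
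\end{align}
Adding the terms with the help of (\ref{master}), we arrive at
\begin{align}\label{omegas}
\frac{\omega_2}N&=-\frac{(1-\delta^2)(1+\delta)(18+\delta)}{72\,\delta(1+2\delta)}\to-\frac1{4\delta}+\frac{17}{72},\nonumber\\
\frac{\omega_3}N&=-\frac{(1-\delta^2)(2+\delta)(216+313\delta+115\delta^2+6\delta^3)}{2160\,\delta(1+2\delta)(3+2\delta)}\to-\frac1{15\delta}+\frac{31}{648}.
\end{align}
By (\ref{G1}), the relative corrections to the aether and Myers-Pospelov terms are $24h\omega_2$ and $180h\omega_3$.

We turn now to the higher-derivative CFJ terms. We take $b$ along the fourth axis, with ${\cal A}_4=0$ and $\partial_4{\cal A}=0$. The fermion then reduces to a family of three-dimensional ones, as is familiar from Weyl semimetals \cite{BB}. For $\gamma_i=\sigma_i\tau_3$, $\gamma_4=\tau_2$, $\gamma_5=-\tau_1$ and $\Lambda=i\vec\sigma\cdot\vec\pi$,
\begin{equation}
(\tau_3{\cal D})^{-1}=(\tau_3+p_4\tau_1-\Lambda-b)\,{\cal G},\qquad
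{\cal G}=\int_0^\infty dT\,e^{-T(1+p_4^2)}e^{T(\Lambda+b)^2}.
\end{equation}
Decompose each $2\times2$ kernel as $X=X_0+\vec X\cdot\vec\sigma$, and define $(X,Y)_0=X_0\circ Y_0$ and $(X,Y)_-=X_0\circ Y_0-\vec X\circ\vec Y$. The vertices $\tau_3\gamma_\mu$ are $\vec\sigma$ and $-i\tau_1$, so the trace in (\ref{G2}) gives
\begin{equation}\label{G2b}
\Gamma_2=-4h\left[\big((\Lambda+b){\cal G},(\Lambda+b){\cal G}\big)_-+(p_4{\cal G},p_4{\cal G})_-+2({\cal G},{\cal G})_0\right].
\end{equation}
Let $\vB$ be the magnetic field and $\vJ=\nabla\times\vB$. We need the coefficient of $I=\vB\cdot\vJ$, which has dimension five.

We factor the straight Wilson line out of each kernel, since it cancels in (\ref{G2b}). What is left depends on the separation $\vec x$ and on the midpoint, on which $\nabla$ acts. As for Wigner functions \cite{VGE}, $\vec\pi$ acts on it from the left and from the right as
\begin{equation}\label{wig}
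-i\partial_{\vec x}+\tfrac1{12}\vec x\times(\vec x\cdot\nabla)\vB\pm\left(-\tfrac i2\nabla+\tfrac12\vec x\times\vB\right)+\dots .
\end{equation}
Put $\varrho=\vec x^{\,2}/4$, and write the kernels of $e^{T\Lambda^2}$ and $\Lambda e^{T\Lambda^2}$ as $(4\pi T)^{-3/2}e^{-\varrho/T}$ times $f$ and $i\tilde f$, respectively. Since $-\Lambda^2=\vec\pi^{\,2}-\vec\sigma\cdot\vB$, the half-sum of the left and right heat equations reads
\begin{equation}
\begin{split}
\left(\partial_T+T^{-1}\vec x\cdot\partial_{\vec x}-\partial_{\vec x}^2\right)f={}&\tfrac12\{\vec\sigma\cdot\vB,f\}+\tfrac14[(\vec x\cdot\nabla)\vec\sigma\cdot\vB,f]\\
&-\tfrac i3(\vec x\cdot\vJ)f+\tfrac i2(\vec x\times\vB)\cdot\nabla f+\dots .
\end{split}
\end{equation}
Only products of terms of dimensions $(2,3)$ and $(0,5)$ contribute to $I$, so the terms of dimension five may be averaged over directions. The omitted operators do not affect these terms. Solving by iteration and then applying (\ref{wig}), we get for the relevant parts
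\begin{align}
f&=1+T\vec\sigma\cdot\vB-\tfrac i6T\,\vec x\cdot\vJ+\tfrac i{18}T^2I\,\vec\sigma\cdot\vec x,\\
\tilde f&=\tfrac i2\vec x\cdot\vB+\tfrac16T^2I+\vec\sigma\cdot\left[\tfrac{i}{2T}\vec x+\tfrac13T\vJ+\tfrac1{12}\vec x(\vec x\cdot\vJ)+\tfrac1{12}\vec x\times(\vec x\cdot\nabla)\vB\right].\nonumber
\end{align}
The two products $(\ ,\ )_{0}$ and $(\ ,\ )_{-}$ of $f(T,\vec x)$ with $i\tilde f(T',-\vec x)$ then have the averaged integrands $iI\chi_0/18$ and $iI\chi_-/18$, where
\begin{equation}
\chi_0=3T'^2-2T\varrho,\qquad \chi_-=3T'^2-6TT'-6T\varrho-2T^2\varrho/T'.
\end{equation}

The dependence on $b$ follows from
\begin{equation}\label{expb}
e^{T(\Lambda+b)^2}=\left[1+2bT\Lambda+b^2(T+2T^2\Lambda^2)+b^3\Lambda\left(2T^2+\tfrac43T^3\Lambda^2\right)+\dots\right]e^{T\Lambda^2}.
\end{equation}
Here $\Lambda^2$ acts on the heat kernel as $\partial_T$, that is, it sends $T^j$ to $(j-\frac32+\varrho/T)T^{j-1}$. The factor $p_4p_4'$ becomes $(r-\varrho)/TT'$. Terms odd in $b$ pair an even function of $\Lambda$ with an odd one, in two orders. Hence $\Gamma_2=-\frac{2i}9hI(b\,\upsilon_1+b^3\upsilon_3)$, and the integrands of $\upsilon_1$ and $\upsilon_3$ are
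\begin{align}
\upsilon_1:\quad&4\left(j-1+\frac rT\right)\chi_-+8T'\chi_0,\nonumber\\
\upsilon_3:\quad&\frac83\left[(j-1)(jT+3j'T'+3r+2\varrho)+j'\frac{T'}T(r+2\varrho)+\frac{4\varrho r}T\right]\chi_-\\
&+\frac{16}3T'\left[j'T'+3(j-1)T+4\varrho\right]\chi_0 .\nonumber
\end{align}
In these expressions $j$ and $j'$ are the exponents of $T$ and $T'$ in each monomial of $\chi_0$ or $\chi_-$. The four-dimensional averages are $\langle\varrho\rangle=\frac34r$ and $\langle\varrho^2\rangle=\frac58r^2$, and a monomial $r^cT^lT'^{l'}$ integrates to $[c;l+1,l'+1]$. This gives
\begin{align}
\upsilon_1={}&-12[0;3,1]+24[0;4,1]+6[1;3,0]-24[1;2,1]-12[1;2,2]-18[2;1,1]-6[2;2,0],\nonumber\\
\tfrac38\upsilon_3={}&-18[0;4,1]+12[0;5,1]-18[0;4,2]-24[1;3,1]+12[1;4,0]+18[1;4,1]\nonumber\\
&+2[2;3,0]-14[2;2,1]-10[2;2,2]-15[3;1,1]-5[3;2,0],
\end{align}
or, by (\ref{master}),
\begin{align}\label{ups}
\frac{\upsilon_1}N&=\frac{9(1-\delta^2)(2+\delta)}{\delta(1+2\delta)}\to\frac{18}\delta-27,\nonumber\\
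\frac{\upsilon_3}N&=\frac{2(1-\delta^2)(2+\delta)(108+143\delta+74\delta^2+15\delta^3)}{3\,\delta(1+2\delta)(3+2\delta)}\to\frac{48}\delta-\frac{364}9 .
\end{align}
At one loop, $\partial_b\Gamma_1$ is four times the scalar part of $(\Lambda+b){\cal G}$ at $x=0$. Then $\Gamma_1=\frac{2i}3I(b+\frac43b^3)$, which reproduces the coefficients $\frac1{12}$ and $\frac19$ in (\ref{Pi}). The relative two-loop corrections are thus $-h\upsilon_1/3$ and $-h\upsilon_3/4$.

We can now add the counterterms (\ref{ct}). In units of $hN$, the contributions are
\[
\begin{array}{l|c|c|c|c}
&\ (q,l)\ &\text{two-loop graph}&\text{counterterm}&\text{sum}\\ \hline
\text{Myers-Pospelov}&(3,2)&-12/\delta+155/18&12/\delta+12&371/18\\
\text{higher-derivative CFJ},\ b^3&(3,2)&-12/\delta+91/9&12/\delta+12&199/9\\
\text{higher-derivative CFJ},\ b&(1,1)&-6/\delta+9&6/\delta+5&14\\
\text{aether}&(2,1)&-6/\delta+17/3&6/\delta+7&38/3
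\end{array}
\]
The three-derivative self-energy at two loops is therefore given by (\ref{Pi}) with
\begin{equation}\label{result}
Z_{MP}=1+\frac{371}{72}\frac\alpha\pi,\qquad Z_3=1+\frac{199}{36}\frac\alpha\pi,\qquad Z_1=1+\frac72\frac\alpha\pi ,
\end{equation}
and the aether term is multiplied by $Z_{ae}=1+\frac{19}6\frac\alpha\pi$. If $b_0$ is used instead of $b$, one must subtract $q\alpha/2\pi$ from each factor.

Besides the one-loop limits and $\omega_1=0$, the calculation passes two tests. First, the poles cancel in all four rows of the table. Second, at $\delta=1$ the photon propagator in (\ref{G2}) is a constant. Then $\Gamma_2$ is the response of the fermion loop to a constant potential, which is a pure gauge, so it must vanish. The individual integrals do not vanish there, but all four sums in (\ref{omegas}) and (\ref{ups}) contain the factor $1-\delta$. This test involves the ultraviolet-finite integrals as well.

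Let us see what these results imply for the propagation of light. Returning to Minkowski space, with $s=\pm4b\cdot k$ for the two helicities, the dispersion relation through the third order in $b_\mu$ is
\begin{equation}
k^2=-\frac\alpha{2\pi}\left[\frac{s^2}{12m^2}Z_{ae}+\frac{s^3}{90m^4}Z_{MP}+\frac{s\,k^2}{6m^2}Z_1\right].
\end{equation}
It holds for any direction of $b_\mu$, since the terms with $b^2k^2$ enter only at higher orders. The last term must be iterated once, which adds $-5\alpha/8\pi$ to $Z_{MP}$:
\begin{equation}
k^2=-\frac{2\alpha}{3\pi}\frac{(b\cdot k)^2}{m^2}\left(1+\frac{19}6\frac\alpha\pi\right)\mp\frac{16\alpha}{45\pi}\frac{(b\cdot k)^3}{m^4}\left(1+\frac{163}{36}\frac\alpha\pi\right).
\end{equation}
Over a distance $L$, light of frequency $k_0$ has its plane of polarization rotated by an angle of magnitude
\begin{equation}
\frac{8\alpha}{45\pi}\frac{|b\cdot k|^3L}{m^4k_0}\left(1+\frac{163}{36}\frac\alpha\pi\right).
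\end{equation}

Numerically, for the electron, $Z_{MP}$ and $Z_3$ exceed unity by $1.20\%$ and $1.28\%$, and the rotation angle increases by $1.05\%$. The induced effect thus remains far below observable levels, as estimated in \cite{MNP}. For a heavy quark, gluon exchange gives the same graph with $\alpha$ replaced by $\frac43\alpha_s$ in (\ref{result}). For $\alpha_s=0.2$, the correction to the Myers-Pospelov term is then about $44\%$.

To conclude, we have extended both third-order coefficients of \cite{MNP} to two loops in the minimally coupled theory. They stay finite, and the on-shell renormalization of $m$ and $b_\mu$ fixes them completely, so the ambiguity of the CFJ term does not reach them at this order. For light-like $b_\mu$, Eqs.~(\ref{six}), (\ref{rule}) and (\ref{num}) also give every higher coefficient $\omega_n$ as a finite sum of the integrals (\ref{master}). We have not summed this series in closed form. Nor have we treated the nonminimal coupling of \cite{MNP}, which at two loops would call for additional counterterms.

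\end{document}
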